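\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lem*}{Lemma \thesubsection}

\newcommand{\R}{\mathbb R}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\var}{\mathfrak{var}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Symmetries of variational problems]{On symmetry algebras of
higher order variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

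\begin{abstract}
The largest possible number of point symmetries of a variational
problem of order $k\geq2$ is known for one independent and one
dependent variable. We find it for single integrals with any number
$m$ of dependent variables, and for $n$--fold integrals with
$m\leq\binom{n+k-1}{k}$, which includes all scalar problems. The
Lagrangian is only assumed to be analytic and to depend essentially on
all derivatives of top order. We also classify the most symmetric
Lagrangians in most of these cases. Blaschke's affine area and the
conformal arc length are among them. For regular single integrals we
obtain the sharp bound for divergence symmetries as well.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

An integral $\int L\,dx$ in $n$ independent and $m$ dependent
variables is a way of measuring $n$--dimensional submanifolds of a
space of dimension $N=n+m$. Its variational symmetries are the
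isometries of this geometry, and by Noether's theorem they give
conservation laws for the Euler--Lagrange equations. It is therefore
natural to ask how many of them there can be.

For first order integrals this is the classical question on groups of
motions of Riemannian, Finsler and Cartan spaces, see
\cite{Wang,Tashiro}. Integrals of higher order, which for $n=1$ are
the metrics of Kawaguchi spaces \cite{Kawaguchi}, can have much larger
groups. Blaschke's affine area \cite{Blaschke} has order two and is
invariant under the equi--affine group. The conformal arc length
\cite{Fialkow} has order three and is invariant under the M\"obius
group.

For $n=m=1$ the question was answered by A.~Gonz\'alez-L\'opez
\cite{GL}. In order $k\geq2$ there are at most $k+3$ variational and
at most $2k+3$ divergence point symmetries. The equivalence problem
for such Lagrangians was treated further by B.~Doubrov and I.~Zelenko
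\cite{DZ}. With more variables there are results for special
Lagrangians, such as the free ones \cite{AG}, those of certain linear
systems \cite{Ndogmo}, and special Kawaguchi metrics \cite{Pan}. For
regular single integrals one can also apply the general bound for
differential equations, see \cite{GM}, to the Euler--Lagrange system,
which gives $2km+m^2+3$. To our knowledge, the sharp bounds have
remained unknown as soon as $n>1$ or $m>1$.

We consider Lagrangians of order $k\geq2$ which depend essentially on
all derivatives of order $k$. Their Euler--Lagrange equations may be
degenerate. We show that the number of independent variational
symmetries is at most $N^2+N-1$ for $k=2$, and at most
$n^2+2n+m^2-1+m\binom{n+k-1}{n}$ for $k\geq3$. These bounds are sharp
whenever $m\leq\binom{n+k-1}{k}$, see \ref{3.1}. For single integrals
and any $m$, the sharp bound is $km+\frac12m(m-1)+3$, see \ref{3.2}.
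For divergence symmetries of regular single integrals it is
$2km+\frac12m(m-1)+3$, and only the free Lagrangians attain it, see
\ref{3.3}. We do not determine the exact maximum when $n\geq2$ and
$m>\binom{n+k-1}{k}$.

Passing from a filtered symmetry algebra to a graded one goes back to
E.~Cartan and N.~Tanaka \cite{Tanaka}. We use the technique of bounding
its dimension by that of a graded subalgebra of a model algebra, whose
degree zero part has to annihilate an invariant. For parabolic
geometries this is found in \cite[2.5]{CN} and \cite{KT}. In our
setting the invariant is the restriction of the Lagrangian to one
fiber of the jet bundle. No Cartan connection is used, and the
embedding into the model algebra comes from a second degeneration.

\section{Lagrangians and graded Lie algebras}\label{2}

In this section we attach a graded Lie algebra to a Lagrangian, embed
it into a fixed model algebra, and show how to get back to vector
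fields in the extremal cases. Everything is local and real analytic.

\subsection{Lagrangians and their symmetries}\label{2.1}
Let $x\in V=\R^n$ and $u\in W=\R^m$ be the independent and dependent
variables. We put $N=n+m$ and fix $k\geq2$. The fibers of the
projection $J^k\to J^{k-1}$ of jet spaces are copies of
$F:=S^kV^*\otimes W$, and we write $q\in F$ for the $k$th derivative
of $u$. A homogeneous polynomial $P:V\to W$ of degree $k$ is
identified with its $k$th derivative in $F$.

A \textit{Lagrangian} is a germ of a function $L$ at a point
$\theta\in J^k$. Point transformations, i.e.~local diffeomorphisms of
$V\times W$, act on it as on a density. A vector field
$v=\xi(x,u)\p_x+\eta(x,u)\p_u$ thus acts by
$$
v\bullet L=\pr v(L)+L\operatorname{Div}\xi,
$$
where $\pr v$ is the prolongation and $\operatorname{Div}$ is the total
divergence, see \cite[Chapter 4]{Olver}. A Lagrangian is
\textit{null} if its Euler--Lagrange expression vanishes. This
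property is preserved by point transformations.

After a translation in $x$ and subtraction of a polynomial from $u$,
we may assume $\theta=(0,\dots,0,q_0)$. We then put
$L_0(q):=L(0,\dots,0,q)$.

\subsection*{Definition}
(1) A germ $v$ of a vector field at the origin is a
\textit{variational symmetry} of $L$ if $v\bullet L=0$, and a
\textit{divergence symmetry} if $v\bullet L$ is null. The Lie algebra
of variational symmetries is denoted by $\var(L)$.

\noindent
(2) $L$ is \textit{essential} if the directional derivative $\p_PL_0$
is not identically zero for any nonzero $P\in F$. It is
\textit{regular} if the Hessian of $L_0$ at $q_0$ is nondegenerate.

\medskip

Since $k\geq2$, point transformations act on the fibers of
$J^k\to J^{k-1}$ by affine maps, and their Jacobian factor is constant
on each fiber. So both conditions in (2) are invariant. Regular
Lagrangians are essential. Some such condition is needed, since a
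Lagrangian in which one dependent variable does not occur has an
infinite dimensional symmetry algebra.

\subsection{Two degenerations}\label{2.2}
Put $\ep=x\p_x+ku\p_u$ and $\iota=u\p_u$. The eigenvalues of
$\operatorname{ad}\ep$ and $\operatorname{ad}\iota$ on polynomial
vector fields will be called \textit{degree} and \textit{height},
respectively. The fields of height $-1$ are those of the form
$P(x)\p_u$. The fields of negative degree span $V\oplus M$, where $V$
stands for the constant fields $a\p_x$ and
$$
M=M_0\oplus\dots\oplus M_{k-1},\qquad
M_j=\{P(x)\p_u:P\text{ homogeneous of degree }j\}.
$$
The algebra $V\oplus M$ is transitive on $J^{k-1}$ and does not move
$q$. Hence it annihilates a Lagrangian if and only if this is a
function of $q$ alone. The fields of degree zero are
$Ax\p_x+(Bu+P(x))\p_u$ with $A\in\fgl(V)$, $B\in\fgl(W)$ and $P\in F$.
They act on functions of $q$ by
\begin{equation}\label{act}
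(A,B,P)\bullet\Phi=d\Phi\big((A,B)\cdot q+P\big)+\operatorname{tr}(A)\Phi,
\end{equation}
where the dot is the natural action on $F$. In particular,
$\ep\bullet\Phi=n\Phi$.

For a Lie algebra $\fg$ of germs of vector fields, let $\gr\fg$ be the
span of the lowest degree terms of the Taylor series of its elements.
This is a graded Lie algebra, and if it is finite dimensional then
$\dim\fg=\dim\gr\fg$.

Let $\fa$ be the Lie algebra of all polynomial fields $v$ with
$v\bullet L_0=0$. It is graded by degree and contains $V\oplus M$. Let
$\bar\fa$ be the span of the components of \textit{largest} height of
the homogeneous elements of $\fa$. This is a Lie algebra which is
\textit{bigraded}, i.e.~graded by degree and height, and it has the
same dimension as $\fa$ in each degree.

A substitution $u\mapsto u+P(x)$ with $P\in F$ translates $q$. It
preserves degrees and does not change components of largest height.
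So we may use it freely, and it does not affect $\bar\fa$.

\begin{prop*}
Let $L$ be essential.

\noindent
(1) $\gr\var(L)\subset\fa$.

\noindent
(2) The part of height $-1$ of $\bar\fa$ is $M$. In degree zero,
$(A,B,P)\mapsto(A,B)$ is an isomorphism $\fa_0\to\bar\fa_0$.

\noindent
(3) If $\bar\fa$ contains $a\ep+b\iota$ with $b\neq0$, then
$\fa=\bar\fa$ after a translation of $q$.

\noindent
(4) $\bar\fa$ does not contain both $\ep$ and $\iota$.
\end{prop*}
\begin{proof}
(1) The dilations $\delta_t(x,u)=(tx,t^ku)$ fix $\theta$, and
$t^{-n}\delta_t^*L\to L_0$ as $t\to0$. If $v$ has lowest term $v_j$ of
degree $j$, then $t^{-j}\delta_t^*v\to v_j$. Both limits hold with all
derivatives, so $v\bullet L=0$ implies $v_j\bullet L_0=0$.

\noindent
(2) By \eqref{act}, being essential means that $\fa\cap F=0$, which
gives the second claim. An element of height $-1$ of $\bar\fa$ lies in
$\fa$. If it were not in $M$, then repeated brackets with $V$ would
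produce a nonzero element of $\fa\cap F$.

\noindent
(3) There is $P\in F$ with $a\ep+b\iota+P\in\fa$. This field acts on
$F$ as $q\mapsto bq+P$, so a translation removes $P$. Then $\fa$ is
stable under $\operatorname{ad}\ep$ and $\operatorname{ad}\iota$, whence
$\fa=\bar\fa$.

\noindent
(4) Otherwise (3) would give $\ep\in\fa$ and hence $L_0=0$.
\end{proof}

\subsection{The model algebra}\label{2.3}
For $b\in V^*$ put $\pi_b=b(x)(x\p_x+(k-1)u\p_u)$. Together with $V$
these fields generate
$$
\fs=V\oplus(\fsl(V)\oplus\R Z)\oplus\{\pi_b\}\cong\fsl(n+1,\R),
$$
where $Z=x\p_x+cu\p_u$ and $c=\frac{n(k-1)}{n+1}$. Note that
$Z=\ep+(c-k)\iota$ is an element as in part (3) of Proposition
\ref{2.2}. For a subalgebra $\fk\subset\fgl(W)$ we define
$$
\fg_k(\fk):=(\fs\oplus\fk)\ltimes M.
$$
Here $M\cong S^{k-1}(\R^{n+1})^*\otimes W$ has dimension
$m\binom{n+k-1}{n}$. For $k\geq3$ put $\ff=\fg_k(\fgl(W))$. For $k=2$
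let $\ff\cong\fsl(N+1,\R)$ be the algebra of projective vector fields
on $\R^N$. These are the known point symmetry algebras of the system
$q=0$, see \cite{GM}. We prove directly the facts about them that we
need.

\begin{prop*}
(1) Let $\fb$ be a bigraded Lie algebra of polynomial vector fields
which contains $V$ and whose part of height $-1$ is $M$. Then
$\fb\subset\ff$. In particular, $\bar\fa\subset\ff$ for every
essential Lagrangian.

\noindent
(2) A Lagrangian is annihilated by $\fg_k(\fk)$ if and only if it is a
function $\Phi(q)$ which is invariant under $\fsl(V)\oplus\fk$ and
homogeneous of degree $\frac{n(n+1)}{n+k}$.
\end{prop*}
\begin{proof}
(1) Throughout, $\ell\in V^*$ and $w\in W$ are arbitrary nonzero
elements.

Let $v=\xi(x)\p_x+B(x)u\p_u\in\fb$ have height zero and degree
$j\geq1$. The bracket $[v,P\p_u]=(dP(\xi)-BP)\p_u$ lies in $M$ for
$P\p_u\in M$, so it vanishes for $P=\ell(x)^{k-1}w$. This gives
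$(k-1)\ell(\xi)w=\ell(x)Bw$. Hence $\xi=b(x)x$ and
$B=(k-1)b(x)\operatorname{id}$ for a polynomial $b$ of degree $j$. If
$j\geq2$, the bracket also vanishes for $P=\ell(x)^{k-2}w$, which
gives $b=0$. So in height zero and positive degree only the $\pi_b$
can occur.

Next let $v=\Lambda(x)u\,\p_x+C(x)(u,u)\p_u\in\fb$ have height one,
with $\Lambda$ of degree $i\geq0$ and $C$ of degree $i-1$ in $x$. For
$P=\ell(x)^{k-1}w$ the field
$$
[P\p_u,v]=\Lambda P\,\p_x+\big(2C(P,u)-dP(\Lambda u)\big)\p_u
$$
has height zero and degree $i+k-2$. If $i+k\geq4$ it vanishes, so
$v=0$. If $i+k=3$ it equals some $\pi_b$.

For $(k,i)=(3,0)$ this reads $\ell(x)^2\Lambda w=b(x)x$ and
$-\ell(x)\ell(\Lambda u)w=b(x)u$. Applying $\ell$ to the first equation
and putting $u=w$ in the second, we get
$b=\ell(\Lambda w)\ell=-b$. Thus $v=0$.

For $(k,i)=(2,1)$ we get $\Lambda(x)w=\beta(w)x$ for some
$\beta\in W^*$, and then $2C(w,u)=\beta(u)w+\beta(w)u$. So
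$v=\beta(u)(x\p_x+u\p_u)$ is projective. For $(k,i)=(2,0)$ the field
$v$ is linear.

Finally, suppose that $\fb$ has a nonzero element of height at least
two. Brackets with $M_0$ give nonzero elements of heights two and one,
so $k=2$. Brackets with $V$ then give a nonzero field $C(u,u,u)\p_u$
or $\Lambda(u,u)\p_x$. The first is impossible, since $C(w,u,u)\p_u$
is projective only if it is zero. For the second, the bracket with
$\ell(x)w\p_u$ shows that
$$
2\ell(x)\Lambda(w,u)\p_x-\ell(\Lambda(u,u))w\p_u=\beta(u)(x\p_x+u\p_u)
$$
for some $\beta$. At $u=w$ we find
$2\ell(\Lambda(w,w))=\beta(w)=-\ell(\Lambda(w,w))$, so $\Lambda=0$.

\noindent
(2) The element $Z$ acts on $F$ by $c-k=-\frac{n+k}{n+1}$. By
\eqref{act}, the stated conditions therefore express invariance under
the elements of degree at most zero. It remains to see that they imply
$\pi_b\bullet\Phi=0$. By the prolongation formula, $\pr\pi_b$ sends
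$q(y,\dots,y)$, where $y\in V$, to
$$
-b(x)q(y,\dots,y)-k\,b(y)q(x,y,\dots,y).
$$
The divergence of $b(x)x$ is $(n+1)b(x)$. Hence at $x=a$ the function
$\pi_b\bullet\Phi$ is given by \eqref{act} with
$A=b(a)\operatorname{id}+a\otimes b$, $B=(k-1)b(a)\operatorname{id}$
and $P=0$. This is the element $[a\p_x,\pi_b]$ of
$\fsl(V)\oplus\R Z$, which annihilates $\Phi$.
\end{proof}

\subsection{From graded algebras to vector fields}\label{2.4}
To identify the most symmetric Lagrangians we have to recover $\fg$
from $\gr\fg$. We start with a standard consequence of Whitehead's
lemmas.

\begin{lem*}
Suppose that $\gr\fg=\fl\oplus\fr$ is finite dimensional, where $\fl$
is a graded semisimple subalgebra and $\fr$ is a graded
$\fl$--submodule. Then there is a linear isomorphism
$\varphi:\gr\fg\to\fg$ such that $\varphi(X)$ has lowest term $X$ for
homogeneous $X$, and $\varphi[X,Y]=[\varphi X,\varphi Y]$ for all
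$X\in\fl$ and $Y\in\gr\fg$.
\end{lem*}
\begin{proof}
Take any $\varphi$ with the first property. The bracket of $\fg$ pulls
back to $[\ ,\ ]+\sum_{j\geq1}\gamma_j$, with $\gamma_j$ of degree $j$.
Let $j$ be minimal such that $\gamma_j$ is nonzero on
$\fl\times\gr\fg$. By the Jacobi identity, $\gamma_j$ satisfies the
cocycle equation whenever two arguments lie in $\fl$. Since
$H^2(\fl,\gr\fg)=0$, we can make it vanish on $\fl\times\fl$ by
composing $\varphi$ with $\operatorname{id}+\psi$ for some $\psi$ of
degree $j$. Its restriction to $\fl\times\fr$ is then a one--cocycle
of $\fl$ with values in $\operatorname{Hom}(\fr,\gr\fg)$, and is
removed in the same way. The process ends after finitely many steps.
\end{proof}

\begin{prop*}
Suppose that $\gr\fg=\fg_k(\fk)$ and that one of the following holds:

(a) $n\geq2$ and $\fk=\fsl(W)$;

(b) $n=1$, $m\geq3$ and $\fk=\fso(Q)$ for a nondegenerate quadratic
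form $Q$;

(c) $n=1$ and $k\geq4$ is even.

\noindent
Then there is a local diffeomorphism which fixes the origin, whose
derivative there preserves $V$, and which maps $\fg$ onto
$\fg_k(\fk)$, with one possible exception. In case (b) with $k=3$, the
image may instead be the algebra of all conformal Killing fields of a
pseudo--Euclidean metric on $\R^{m+1}$ for which $V$ is not null.
\end{prop*}
\begin{proof}
We identify $\fg$ with $\fs\oplus\fk\oplus M$ by the Lemma, taking
$\fl=\fs\oplus\fk$ in cases (a) and (b), and $\fl=\fs$ in case (c). In
case (c), $\fs$--equivariance shows that $[\fk,\fk]\subset\fk$ and
$[\fk,M_j]\subset M_j$, so these brackets are the graded ones. Thus in
all cases only the bracket $M\times M\to\fg$ is unknown, and it is
$\fl$--equivariant.

In case (a) this bracket is zero. Indeed, the $\fs$--components of
$M\otimes M$ have Young diagrams with $2k-2$ boxes and at most two
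rows. Those of $\fg$ have the diagrams $\emptyset$, $(k-1)$ and
$(2,1^{n-1})$. Since $n+1\geq3$, no representation occurs in both
lists.

Next we determine the subalgebra $\mathfrak i\subset\fg$ of fields
vanishing at the origin. It contains $\fk$ and the part $\mathfrak p$
of nonnegative degree of $\fs$, and $V\oplus M_0$ is a complement to
it. We claim that
\begin{equation}\label{iso}
\mathfrak i=\mathfrak p\oplus\fk\oplus M_1\oplus\dots\oplus M_{k-1}.
\end{equation}
The element $Z\in\mathfrak i$ acts by $-1$ on $V$ and by $j-c$ on
$M_j$. So for $j\geq1$, the image of $M_j$ in $\fg/\mathfrak i$ can be
nonzero only if $j=c-1$, and then it lies in the image of $V$. In case
(c), $c$ is not an integer. In case (b), $\fso(Q)$ acts trivially on
$V$, while $M_j\cong W$ has no trivial quotient. In case (a), $j=c-1$
forces $k\geq4$. As $V$ is irreducible under $\fsl(V)$, a nonzero image
would make the abelian algebra $M$ transitive, which is impossible
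because $\dim M>N$. This proves \eqref{iso}.

Now let $n=1$. Then $M=U\otimes W$, where $U$ is the $\fs$--module of
polynomials of degree less than $k$. The coefficient of $\p_x$
identifies $\fs$ with the polynomials of degree at most two. Up to
scale, the equivariant maps from $U\otimes U$ to irreducible modules
are the transvectants
$$
(f,g)_t=\textstyle\sum_{i+j=t}c_{ij}f^{(i)}g^{(j)},\qquad 0\leq t\leq k-1,
$$
where all $c_{ij}$ are nonzero and $(g,f)_t=(-1)^t(f,g)_t$, see
\cite[Chapter 5]{OlverCIT}. So the components of $[fw,gw']$ in $\fs$,
$M$ and $\fk$ are each the product of a bilinear expression in $w,w'$
with a transvectant. The orders are $t=k-2$, $t=\frac{k-1}2$ and
$t=k-1$, respectively, and the second component can occur only for odd
$k$.

If $t\geq2$, then $(x,x^{t-1})_t$ has a nonzero constant term. Since
\eqref{iso} is a subalgebra, the components in $\fs$ and $M$ vanish
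for $k\geq4$. In case (b) there is no invariant skew form on $W$, and
no equivariant symmetric map from $W\times W$ to $W$ or to $\fso(Q)$.
This kills the whole bracket for $k=2$, and the component in $M$ for
$k=3$. If $k\geq3$ and the components in $\fs$ and $M$ vanish, then
the Jacobi identity for $w$, $x^{k-1}w'$ and $xw''$ shows that the
component in $\fk$ vanishes too.

If $[M,M]=0$, then $\varphi$ is an isomorphism between two transitive
Lie algebras of vector fields, and by \eqref{iso} it matches their
isotropy subalgebras. It is therefore induced by a local
diffeomorphism. Its derivative preserves $V$, because
$\varphi(a\p_x)$ has the value $a\p_x$ at the origin.

There remains case (b) with $k=3$, where the component in $\fs$ is a
nonzero multiple of $(f,g)_1Q(w,w')$. Here $c=1$, and the eigenspaces
of $\operatorname{ad}Z$ for $-1$, $0$ and $1$ are
$$
V\oplus M_0,\qquad \R Z\oplus\fso(Q)\oplus M_1,\qquad \{\pi_b\}\oplus M_2.
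$$
The first one is abelian and transitive. In coordinates in which it
consists of the constant fields, the other two consist of linear and
quadratic fields, respectively. The element $xw\in M_1$ maps $\p_x$ to
$-w$ and $w'\in M_0$ to $\gamma Q(w,w')\p_x$, with $\gamma\neq0$. So
the middle space is the linear conformal algebra of
$\gamma^{-1}dx^2+Q(du)$. Hence $\fg$ consists of conformal Killing
fields, and it contains all of them since its dimension is
$\frac12(m+2)(m+3)$.
\end{proof}

\section{Symmetry bounds}\label{3}

\subsection{Any number of independent variables}\label{3.1}
Put $s=\dim S^kV^*=\binom{n+k-1}{k}$. Our examples come from the
following fact: if $m\leq s$, then there is a nonconstant homogeneous
polynomial $\Delta$ on $F$ which is invariant under
$SL(V)\times SL(W)$.

For $m=s$ we take the determinant of the $s\times s$ matrix $q$. If
$m(s-m)\geq n^2-1$, then $\dim F$ exceeds the dimension of the group.
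By Rosenlicht's theorem there is a nonconstant rational invariant, and
its numerator and denominator are invariant because the group is
semisimple. For $k\geq3$ the inequality holds for all $1\leq m<s$,
since $s\geq\binom{n+2}3\geq n^2$. For $k=2$ and $2\leq m\leq s-2$ we
have $n\geq3$, and $m(s-m)\geq n^2+n-4\geq n^2-1$. In the remaining
cases $k=2$ and $m\in\{1,s-1\}$. Then $q^1\wedge\dots\wedge q^m$ is a
quadratic form on $V$ or on $V^*$, and we take its discriminant.

\begin{thm*}
Let $L$ be an essential Lagrangian of order $k\geq2$ in $n$
independent and $m$ dependent variables, and put $N=n+m$.

\noindent
(1) We have
$$
\dim\var(L)\leq
\begin{cases}
N^2+N-1 & k=2,\\
n^2+2n+m^2-1+m\binom{n+k-1}{n} & k\geq3.
\end{cases}
$$

\noindent
(2) These bounds are attained if $m\leq\binom{n+k-1}{k}$. For $k\geq3$
they are attained only then.

\noindent
(3) Let $n\geq2$ and $k\geq3$. Then equality holds in (1) if and only
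if $L$ is point equivalent to a nonzero function of $q$ which is
invariant under $\fsl(V)\oplus\fsl(W)$ and homogeneous of degree
$\frac{n(n+1)}{n+k}$.

\noindent
(4) Let $n\geq2$, $k=2$ and $m=1$. Then equality holds in (1) if and
only if $L$ is point equivalent to a nonzero constant multiple of
$$
|\det(u_{ij})|^{\frac1{n+2}}\qquad\text{or}\qquad
|\det(u_{ij})|^{\frac{n+1}{n+2}}.
$$
\end{thm*}
\begin{proof}
(1) By Propositions \ref{2.2} and \ref{2.3} we have
$\dim\var(L)\leq\dim\bar\fa$, and $\bar\fa$ is properly contained in
the subalgebra $\hat\fa:=\bar\fa+\R\ep+\R\iota$ of $\ff$. Note that
$[\hat\fa,\hat\fa]\subset\bar\fa$. For $k\geq3$ the claimed bound is
$\dim\ff-1$, so we are done.

For $k=2$, the algebra $\hat\fa$ contains the Euler field $\ep-\iota$
and all constant fields. So $\hat\fa=\R^N\oplus\fb_0\oplus\fb_1$,
where $\fb_0$ consists of linear fields and $\fb_1\subset\R^{N*}$ of
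quadratic ones. The dimension $j$ of $\fb_1$ is less than $N$, since
otherwise $\bar\fa\supset[\ff,\ff]=\ff$. As $\fb_0$ stabilizes
$\fb_1$, the codimension of $\hat\fa$ in $\ff$ is at least
$(j+1)(N-j)\geq N$. Hence $\dim\bar\fa\leq N^2+2N-(N+1)$.

\noindent
(2) A nonconstant germ $\Phi$ on $F$ which is invariant under
$\fsl(V)\oplus\fsl(W)$ is essential. Indeed, the $P$ with $\p_P\Phi=0$
form a proper submodule of the irreducible module $F$. For $k\geq3$
let $\Phi$ be the power of $|\Delta|$ of degree $\frac{n(n+1)}{n+k}$,
near a point where $\Delta\neq0$. By Proposition \ref{2.3} it is
annihilated by $\fg_k(\fsl(W))$, which has dimension $\dim\ff-1$.

For $k=2$ let $\Phi$ be the power of $|\Delta|$ of degree
$d=\frac{mn}{n+2m}$. The group $SL(N,\R)\ltimes\R^N$ is transitive on
pairs of a point and an $n$--plane through it. The stabilizer of
$(0,V)$ consists of block triangular matrices whose diagonal blocks
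$A,B$ satisfy $\det A\det B=1$, and it acts on $q$ through $(A,B)$. It
multiplies $\Phi$ by
$$
|\det B|^{d/m}|\det A|^{-2d/n}=|\det A|^{-1}.
$$
So the density $\Phi\,|dx|$ is invariant under the stabilizer, and it
extends to an essential Lagrangian with $N^2+N-1$ symmetries.

Conversely, suppose that equality holds and $k\geq3$. Then
$\hat\fa=\ff$, so $\bar\fa=[\ff,\ff]=\fg_k(\fsl(W))$. This contains
$Z$, so after a translation of $q$ we have
$\gr\var(L)=\fa=\fg_k(\fsl(W))$. Thus $L_0$ is a nonconstant invariant
of $\fsl(W)$. For $m>s$ there is none, since $SL(W)$ has a dense open
orbit in $F\cong W^s$.

\noindent
(3) We have just seen that equality implies
$\gr\var(L)=\fg_k(\fsl(W))$. The claim follows from case (a) of
Proposition \ref{2.4} and part (2) of Proposition \ref{2.3}.

\noindent
(4) In the proof of (1), equality forces $j\in\{0,N-1\}$, and $\fb_0$
has to be the full stabilizer of $\fb_1$. If $j=0$, then $\hat\fa$ is
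the affine algebra. If $j=N-1$, then $\fb_1$ is a proper bigraded
subspace of $V^*\oplus W^*$ which is stable under $M_1$. It cannot
contain $W^*$, so it equals $V^*$, and $\hat\fa=\fg_2(\fgl(W))$.
Passing to derived algebras, we see that $\bar\fa$ is
$\fsl(N,\R)\ltimes\R^N$ or $\fg_2(0)$. These contain
$\ep-(n+2)\iota$ and $Z$, respectively, so we may assume that
$\gr\var(L)=\fa=\bar\fa$.

In the second case Proposition \ref{2.4} applies. In the first case we
use Lemma \ref{2.4} with $\fl=\fsl(N,\R)$ and $\fr=\R^N$. For $N\geq3$
the irreducible module $\Lambda^2\R^N$ is isomorphic to neither $\fl$
nor $\fr$, so $\varphi(\fr)$ is abelian. It is also transitive, and in
coordinates in which it consists of the constant fields, $\var(L)$ is
the equi--affine algebra.

In both cases $L$ becomes an $\fsl(V)$--invariant function of
$q=(u_{ij})$. It is homogeneous of degree $\frac{n}{n+2}$ in the first
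case and $\frac{n(n+1)}{n+2}$ in the second. This gives the two
Lagrangians. They attain the bound by the proof of (2) and by
Proposition \ref{2.3}, respectively.
\end{proof}

\subsection*{Remark \thesubsection}
(1) The first Lagrangian in part (4) is Blaschke's affine area. The
second is its image under the Legendre transformation, which is a
contact but not a point transformation.

\noindent
(2) The bounds in part (1) also hold for divergence symmetries,
provided that $\p_PL_0$ is not null for any nonzero $P\in F$. One lets
$\fa$ be the algebra of polynomial divergence symmetries of $L_0$. The
hypothesis says that $\fa\cap F=0$. It implies that $L_0$ is not null,
so $\ep\notin\fa$, and the proofs go through unchanged.

\subsection{Results for single integrals}\label{3.2}
For $n=1$ we have $F=W$ and $s=1$, so a further argument is needed for
$m\geq2$. It is a count of leading monomials, of the kind familiar
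from Macaulay's theorem and from Freiman's lemma on sumsets.

Fix a graded monomial order. The leading monomial of a power series is
the smallest monomial occurring in it. The dimension of a finite
dimensional space of power series equals the number of its leading
monomials. Let $\mathcal A$ consist of $1$ and the variables, and put
$r=|\mathcal A|$. Let $\mathcal P$ be a space of power series with
leading monomials $\mu_1,\dots,\mu_m$. A quotient of two different
elements of $\mathcal A$ determines both of them, so two of the sets
$\mu_i\mathcal A$ share at most one element. Hence the span
$\mathcal A\mathcal P$ of all products satisfies
\begin{equation}\label{count}
\dim\mathcal A\mathcal P\geq\textstyle|\bigcup_i\mu_i\mathcal A|
\geq r+(r-1)+\dots+(r-m+1).
\end{equation}
If equality holds, then any two of the sets $\mu_i\mathcal A$ meet.

\begin{thm*}
Let $L$ be an essential Lagrangian of order $k\geq2$ in one
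independent and $m$ dependent variables.

\noindent
(1) $\dim\var(L)\leq km+\frac12m(m-1)+3$.

\noindent
(2) The bound is attained by $|Q(u^{(k)})|^{1/(k+1)}$, for any
nondegenerate quadratic form $Q$, near any jet with $Q(u^{(k)})\neq0$.

\noindent
(3) Let $m\geq3$ and suppose that equality holds in (1). Then, up to a
constant factor, $L$ is point equivalent to a Lagrangian from (2), or
$k=3$ and it is point equivalent to the conformal arc length of
non--null curves in a pseudo--Euclidean space of dimension $m+1$.
\end{thm*}
\begin{proof}
(1) For $m=1$ this is Theorem \ref{3.1}, so let $m\geq2$. We first
claim that $\bar\fa\subset\fg_k(\fgl(W))$. For $k\geq3$ this is
Proposition \ref{2.3}. If it fails for $k=2$, then $\bar\fa$ has a
nonzero element of height one. Bracketing with $\p_x$ if necessary and
choosing a basis of $W$, we get $u^1\p_x\in\bar\fa$. Brackets with
$M_1$ show that $\bar\fa_0$ contains
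$$
Y=u^1\p_{u^1}-x\p_x\qquad\text{and}\qquad X=u^1\p_{u^2},
$$
and we have $[Y,X]=X$. The field $Y$ acts on $F$ by
$D=\operatorname{diag}(3,2,\dots,2)$, which is invertible. So after a
translation of $q$, its lift to $\fa_0$ is $Y$ itself. Let $X+P$ be the
lift of $X$. The relation $[Y,X+P]=X+P$ gives $-DP=P$, so $P=0$. Then
$q^1\,\p L_0/\p q^2=0$, which is impossible for essential $L$. This
proves the claim.

Let $\fh$ consist of the elements $(0,B,P)$ of $\fa_0$. By the claim,
$\dim\bar\fa\leq km+3+\dim\fh$. Let $\mathcal P$ be the span of the
partial derivatives of $L_0$, which has dimension $m$. By \eqref{act},
$\fh$ is the kernel of the multiplication map
$\operatorname{span}(\mathcal A)\otimes\mathcal P\to\mathcal A\mathcal P$,
where the variables are the components of $q-q_0$. Now \eqref{count}
with $r=m+1$ gives
$$
\dim\fh\leq m(m+1)-\tfrac12m(m+3)=\tfrac12m(m-1).
$$

\noindent
(2) These Lagrangians are essential, and they are annihilated by
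$\fg_k(\fso(Q))$ by Proposition \ref{2.3}.

\noindent
(3) Equality forces $\fs\subset\bar\fa$ and $\dim\fh=\frac12m(m-1)$.
After a translation of $q$ we thus have $\fh\subset\fgl(W)$ and
$\gr\var(L)=\fa=\fg_k(\fh)$, and $L_0$ is homogeneous of degree
$\frac2{k+1}$. We have to show that $\fh$ is an orthogonal algebra.

Choose a nonzero point near $q_0$ at which $L_0\neq0$, and a basis of
$W$ in which it is $(1,0,\dots,0)$. Restrict $\mathcal P$ to the
hyperplane $q=(1,z_2,\dots,z_m)$. By homogeneity this creates no new
linear relations, neither in $\mathcal P$ nor among its products with
linear forms. So for $\mathcal A=\{1,z_2,\dots,z_m\}$ we get
$\dim\mathcal A\mathcal P=m^2-\dim\fh=\frac12m(m+1)$. This is equality
in \eqref{count} with $r=m$.

By Euler's identity some $g_1\in\mathcal P$ is nonzero at $z=0$, so we
may take $\mu_1=1$. Each $\mu_i\mathcal A$ meets $\mathcal A$, whence
$\{\mu_i\}=\mathcal A$. The leading monomials of
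$\mathcal A\mathcal P$ are then those of degree at most two, so no
nonzero element of $\mathcal A\mathcal P$ vanishes to third order.

After division by $g_1$, the space $\mathcal P$ has a basis
$1,g_2,\dots,g_m$ with $g_i=z_i+O(|z|^2)$. The functions
$z_ig_j-z_jg_i$ vanish to third order, so they are zero. As $m\geq3$,
we get $g_i=z_ig$ for one function $g$ with $g(0)=1$. The functions
$1$, $z_i$ and $z_iz_jg$ now form a basis of $\mathcal A\mathcal P$.
Hence $z_2g-z_2=R(z)g$ for a quadratic form $R$, which shows that
$1/g$ is affine. Thus $\mathcal P$ is $g$ times the space of affine
functions.

By homogeneity it follows that $dL_0=f\alpha$, where $f$ is a function
and $\alpha=\beta(q,dq)$ for a nondegenerate bilinear form $\beta$.
Then $\alpha\wedge d\alpha=0$. The two--form $d\alpha$ is constant and
the values of $\alpha$ span $W^*$, so $d\alpha=0$ because $m\geq3$.
Hence $\beta$ is symmetric and $L_0$ is a function of
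$Q(q)=\beta(q,q)$. Comparing dimensions, we get $\fh=\fso(Q)$.

Now case (b) of Proposition \ref{2.4} applies. If $\var(L)$ is mapped
onto $\fg_k(\fso(Q))$, then Proposition \ref{2.3} shows that $L$
becomes a multiple of $|Q(q)|^{1/(k+1)}$. Otherwise $k=3$ and $L$
becomes a conformally invariant Lagrangian on non--null curves. The
algebra $\fg_3(\fso(Q))$ has open orbits in $J^3$ where $Q(q)\neq0$.
It is the limit of $\var(L)$ under the dilations, so $\var(L)$ has
open orbits near $\theta$ too. An invariant Lagrangian of order three
is therefore unique up to a constant, and $L$ is a multiple of the
conformal arc length.
\end{proof}

\subsection*{Remark \thesubsection}
The exception in part (3) does occur. For the Euclidean conformal arc
length we have $L_0=|u'''|^{1/2}$, which is essential, and the
conformal algebra has dimension
$\frac12(m+2)(m+3)=3m+\frac12m(m-1)+3$. The assumption $m\geq3$ cannot
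be dropped. For $m=2$, Proposition \ref{2.3} shows that all the
Lagrangians $|q^1|^a|q^2|^b$ with $ab\neq0$ and $a+b=\frac2{k+1}$
attain the bound.

\subsection{Results for divergence symmetries}\label{3.3}
We keep $n=1$. The models are now the free Lagrangians $Q(u^{(k)})$,
and we apply Section \ref{2} with $2k$ in place of $k$. The algebra
$\fg_{2k}(\fso(Q))$ is known as a conformal Galilei algebra. That it
is the full algebra of divergence symmetries of the free Lagrangian
was shown in \cite{AG}.

\begin{thm*}
Let $L$ be a regular Lagrangian of order $k\geq2$ in one independent
and $m$ dependent variables, and let $\fg$ be its Lie algebra of
divergence symmetries.

\noindent
(1) $\dim\fg\leq2km+\frac12m(m-1)+3$.

\noindent
(2) Equality holds if and only if $L$ is point equivalent to the sum
of a null Lagrangian and $Q(u^{(k)})$, for a nondegenerate quadratic
form $Q$.
\end{thm*}
\begin{proof}
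(1) By regularity the Euler--Lagrange equations can be solved for
$u^{(2k)}$, so there is an extremal through $\theta$. We may assume
that it is $u=0$. The terms of order at most one in the expansion of
$L$ in $u,\dots,u^{(k)}$ then form a null Lagrangian, which we
subtract. For $\delta_t(x,u)=(tx,t^{2k}u)$ we obtain
$t^{-2k-1}\delta_t^*L\to Q(q)$, where $Q$ is half the Hessian of
$L_0$. We use the degrees defined by these dilations. As in
Proposition \ref{2.2}, $\gr\fg$ is contained in the algebra $\fb$ of
polynomial divergence symmetries of $Q(q)$.

The algebra $\fb$ is bigraded and contains $V$. The field $P(x)\p_u$
sends $Q(q)$ to $2Q(P^{(k)},q)$, which is null exactly when
$P^{(2k)}=0$. So $\fb\subset\fg_{2k}(\fgl(W))$ by Proposition
\ref{2.3}. The field $x^2\p_x+(2k-1)xu\p_u$ sends $Q(q)$ to the total
derivative of $k^2Q(u^{(k-1)})$, so $\fs\subset\fb$. Finally,
$B\in\fgl(W)$ sends $Q(q)$ to $2Q(Bq,q)$, which is null exactly when
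$B\in\fso(Q)$. Hence $\fb=\fg_{2k}(\fso(Q))$, which has the stated
dimension.

\noindent
(2) We have just seen that the free Lagrangians attain the bound.
Conversely, if equality holds, then by case (c) of Proposition
\ref{2.4} we may assume $\fg=\fg_{2k}(\fso(Q))$. Divergence symmetries
preserve the Euler--Lagrange form
$\sum_\alpha E_\alpha(L)\,du^\alpha\wedge dx$. Invariance under
$V\oplus M$ shows that $E(L)$ depends on $u^{(2k)}$ only. Since it is
affine in these variables, we get $E(L)=Hu^{(2k)}+h$ with constant $H$
and $h$. Here $(-1)^kH$ is the Hessian of $L$ with respect to $q$, so
$H$ is symmetric and nondegenerate.

Under $Z=x\p_x+(k-\frac12)u\p_u$, the two corresponding terms of the
Euler--Lagrange form have weights $0$ and $k+\frac12$. Hence $h=0$.
Thus $L$ has the same Euler--Lagrange expression as
$\frac12(-1)^kH(q,q)$, and the difference of the two is null.
\end{proof}

\begin{thebibliography}{99}

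\bibitem{AG} K.~Andrzejewski, J.~Gonera, \textit{N-Galilean conformal
algebras and higher derivatives Lagrangians}, arXiv:1209.5884.

\bibitem{Blaschke} W.~Blaschke, \textit{Vorlesungen \"uber
Differentialgeometrie II}, Springer, 1923.

\bibitem{CN} A.~\v Cap, K.~Neusser, \textit{On automorphism groups of
some types of generic distributions}, Differential Geom. Appl.
\textbf{27} (2009).

\bibitem{DZ} B.~Doubrov, I.~Zelenko, \textit{Equivalence of variational
problems of higher order}, Differential Geom. Appl. \textbf{29}
(2011), arXiv:1004.1730.

\bibitem{Fialkow} A.~Fialkow, \textit{The conformal theory of curves},
Trans. Amer. Math. Soc. \textbf{51} (1942).

\bibitem{GM} H.~Gaussier, J.~Merker, \textit{Symmetries of partial
differential equations}, arXiv:math/0404246.

\bibitem{GL} A.~Gonz\'alez-L\'opez, \textit{Symmetry bounds of
variational problems}, J. Phys. A \textbf{27} (1994).

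\bibitem{Kawaguchi} A.~Kawaguchi, \textit{Theory of connections in a
Kawaguchi space of higher order}, Proc. Imp. Acad. \textbf{13} (1937).

\bibitem{KT} B.~Kruglikov, D.~The, \textit{The gap phenomenon in
parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017).

\bibitem{Ndogmo} J.~C.~Ndogmo, \textit{Algebraic structure and maximal
dimension of the symmetry algebra for arbitrary systems of ODEs},
arXiv:1606.08074.

\bibitem{Olver} P.~J.~Olver, \textit{Applications of Lie Groups to
Differential Equations}, second edition, Springer, 1993.

\bibitem{OlverCIT} P.~J.~Olver, \textit{Classical Invariant Theory},
Cambridge University Press, 1999.

\bibitem{Pan} V.~I.~Panzhenskij, \textit{Motions in Kawaguchi spaces
with special metric}, Russian Math. (Iz. VUZ) \textbf{51} (2007),
no.~12, 78--83.

\bibitem{Tanaka} N.~Tanaka, \textit{On differential systems, graded Lie
algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970).

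\bibitem{Tashiro} Y.~Tashiro, \textit{A theory of transformation groups
on generalized spaces and its applications to Finsler and Cartan
spaces}, J. Math. Soc. Japan \textbf{11} (1959).

\bibitem{Wang} H.~C.~Wang, \textit{On Finsler spaces with completely
integrable equations of Killing}, J. London Math. Soc. \textbf{22}
(1947).

\end{thebibliography}

\end{document}
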